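\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Ha{\mathbb H}
\newcommand\M{\mathcal M}
\newcommand\Schur{\mathcal S}
\newcommand\SA{\mathcal{SA}}
\newcommand\Hom{\mathcal H}
\newcommand\one{\mathbf 1}
\newcommand\ph{\varphi}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\nt{\stackrel{\rm nt}{\to}}
\newcommand\kt{\stackrel{\rm K}{\to}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{A Carath\'eodory theorem for the polydisk\\ and its exceptional set}
\author{Claude}
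\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ph$ be analytic and bounded by $1$ on the polydisk $\D^n$. A boundary point $\tau$ is a $B$-point if $(1-|\ph(\la)|)/(1-\|\la\|)$ has finite lower limit at $\tau$. We find the asymptotics of $\ph$ and $\nabla\ph$ at every $B$-point and classify the possible directional derivatives. In particular, the Carath\'eodory theorem of Agler, McCarthy and Young holds for the whole Schur class in every dimension.

Its hypothesis, that an angular gradient exists, is automatically satisfied at all $B$-points outside a countable union of Lipschitz graphs of codimension two. On the bidisk the possible exceptional sets are exactly the countable subsets of the torus. Finally, the Hilbert space formula for the directional derivative holds for every Schur function on the tridisk, and fails in each higher dimension.
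\end{abstract}

\section{Introduction}\label{intro}

How much of the Julia--Carath\'eodory theorem survives on the polydisk? Write $\Schur_n$ for the Schur class, consisting of the analytic functions on $\D^n$ of modulus at most $1$, and write $\|\la\|=\max_j|\la_j|$. Suppose that $\ph\in\Schur_n$ and $\tau\in\partial(\D^n)$ satisfy
\begin{equation}\label{B}
\alpha:=\liminf_{\la\to\tau}\frac{1-|\ph(\la)|}{1-\|\la\|}<\infty .
\end{equation}
One then calls $\tau$ a \emph{$B$-point}. For $n=1$, Carath\'eodory \cite{car} showed that two things follow.

(C) The function $\ph$ has a unimodular value and a derivative at $\tau$, both in the nontangential sense.

(D) The derivative $\ph'(\la)$ converges nontangentially to this angular derivative.

Julia's inequality was carried over to $\D^n$ by W\l odarczyk \cite{wlo}, Jafari \cite{jaf} and Abate \cite{ab}. The last two authors also obtained limits of derivatives along special curves. Statement (C), however, can fail when $n\ge2$; the points where it holds are called \emph{$C$-points}. Agler, McCarthy and Young \cite{AMY} proved for $n=2$ that all inward directional derivatives exist at a $B$-point, that they are described by a Pick function of one variable, and that (D) holds at every $C$-point. They left open whether their results hold for the Schur class of the tridisk.

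The bidisk theory has since been refined. Agler, Tully-Doyle and Young \cite{ATY} determined which directional derivatives occur, points off the torus were studied in \cite{facial}, and further criteria for $C$-points were found in \cite{MP,TD}. In higher dimensions there are results for bounded rational functions \cite{BKPS}. Agler, Evans, Lykova and Young \cite{AELY} proved directional differentiability, with a Hilbert space formula for the derivative, for the Schur--Agler class $\SA_n$. This is the class of functions that have Hilbert space models, and it is smaller than $\Schur_n$ when $n\ge3$.

We prove three things. First, both principal theorems of \cite{AMY} hold for all of $\Schur_n$, and (D) is a special case of an asymptotic formula for $\nabla\ph$ that is valid at \emph{every} $B$-point (Theorems \ref{slope} and \ref{cara}). This part needs only rescaling and normal families, a method that is classical in one variable.

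Secondly, we determine how often (C) can fail (Theorem \ref{except}). The $B$-points on $\T^n$ that are not $C$-points lie on countably many Lipschitz graphs of dimension $n-2$. The dimension cannot be lowered, and for $n\ge3$ the graphs cannot be taken to be $C^1$. On the bidisk this says that \emph{the full conclusion of Carath\'eodory's theorem holds at all but countably many $B$-points}. We show that every countable subset of $\T^2$ is exactly the exceptional set of some inner function.

Thirdly, we find the exact range of the Hilbert space formulas of \cite{AMY,AELY} (Theorem \ref{models}). A function in $\Schur_3$ need not have a model, but its directional derivative at a $B$-point always does. In four or more variables this is false. The proof rests on a realization theorem for the bidisk in which the resolvent is singular only where it has to be (Theorem \ref{realiz}).

Section \ref{results} gives the definitions and statements. Sections \ref{pick}--\ref{carasec} treat the behavior at a single point. Section \ref{excsec} bounds the exceptional set, and Section \ref{examples} shows that the bound is sharp. Sections \ref{realsec} and \ref{modsec} contain the Hilbert space arguments. Section \ref{conclud} discusses related work and what is left open.

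\section{Principal results}\label{results}

We write $\Ha$ and $\Pi$ for the open right and upper half-planes, $\R_+=(0,\infty)$ and $\one=(1,\dots,1)$. A \emph{Pick function} is an analytic function on $\Pi^m$ with nonnegative imaginary part.

\subsection{Approach regions}

Given $\tau\in\partial(\D^n)$, we order the coordinates so that $\tau=(\tau',\tau'')\in\T^d\times\D^{n-d}$, and we split $\la=(\la',\la'')$ in the same way. Put
\[
\de(\la)=(1-\bar\tau_1\la_1,\dots,1-\bar\tau_d\la_d)\in\Ha^d .
\]
A limit as $\la\nt\tau$ is a limit within each of the nontangential regions $\|\la-\tau\|\le c(1-\|\la\|)$. A limit as $\la\kt\tau$ is a limit within each of the Kor\'anyi regions $\|\de(\la)\|\le c(1-\|\la\|)$. The two notions agree if $d=n$; otherwise the second is stronger.

\subsection{Definitions and theorems}

\begin{definition}
Let $\ph\in\Schur_n$. A point $\tau\in\partial(\D^n)$ is a \emph{$C$-point} for $\ph$ if there are $\omega\in\T$ and $\eta\in\C^n$ such that
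\[
\ph(\la)=\omega+\eta\cdot(\la-\tau)+o(\|\la-\tau\|)\qquad\text{as }\la\nt\tau .
\]
The vector $\eta$ is the \emph{angular gradient} $\nabla\ph(\tau)$. The \emph{exceptional set} $\Sigma(\ph)$ is the set of $B$-points that are not $C$-points.
\end{definition}

Taking $\la=r\tau$ shows that every $C$-point is a $B$-point.

\begin{definition}
$\Hom_d$ is the class of analytic functions $h$ on $\Ha^d$ such that $\re h\ge0$ and $h(tz)=th(z)$ for all $t>0$.
\end{definition}

\begin{theorem}\label{slope}
Let $\tau\in\T^d\times\D^{n-d}$ be a $B$-point for $\ph\in\Schur_n$. There are unique $\omega\in\T$ and $h\in\Hom_d$ such that, as $\la\kt\tau$,
\begin{equation}\label{exp0}
\ph(\la)=\omega\big(1-h(\de(\la))\big)+o(\|\de(\la)\|).
\end{equation}
Moreover $h(\one)=\alpha$ and, as $\la\kt\tau$,
\begin{equation}\label{exp1}
\partial_j\ph(\la)=
\begin{cases}
\omega\bar\tau_j\,(\partial_jh)(\de(\la))+o(1)& (j\le d),\\
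o(\|\de(\la)\|)& (j>d).
\end{cases}
\end{equation}
All points of $\{\tau'\}\times\D^{n-d}$ are $B$-points, with the same $\omega$ and $h$. Every pair $(\omega,h)\in\T\times\Hom_d$ arises from some $\ph\in\Schur_n$.
\end{theorem}

Adapting a term from \cite{ATY}, we call $h$ the \emph{slope function} of $\ph$ at $\tau$. The derivative of $\ph$ in an inward direction $-v$ is
\[
D_{-v}\ph(\tau)=-\omega\,h(\bar\tau_1v_1,\dots,\bar\tau_dv_d).
\]
Proposition \ref{dehom} identifies $\Hom_d$ with the set of Pick functions of $d-1$ variables that are nonnegative on $\R_+^{d-1}$. For $d=2$, the Pick function used in \cite{AMY} is $-h(1,\xi)/\xi$.

\begin{theorem}\label{cara}
The following are equivalent for a $B$-point $\tau$ of $\ph\in\Schur_n$.
\begin{enumerate}
\item[\rm(1)] $\tau$ is a $C$-point;
\item[\rm(2)] the slope function is linear;
\item[\rm(3)] $\nabla\ph(\la)$ has a limit as $\la\kt\tau$;
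\item[\rm(4)] $\nabla\ph(\la)$ has a limit as $\la\nt\tau$;
\item[\rm(5)] $(1-r)\sum_{j\le d}\tau_j^2\,\partial_j^2\ph(r\tau)\to0$ as $r\to1-$.
\end{enumerate}
When they hold, the limits in {\rm(3)} and {\rm(4)} equal $\nabla\ph(\tau)$.
\end{theorem}

The next theorem says that these conditions rarely fail. An \emph{$\ep$-Lipschitz graph of dimension $m$} in $\R^d$ is a set $\{v+\Lambda(v):v\in V\}$, where $V$ is an $m$-dimensional subspace and $\Lambda:V\to V^\perp$ has Lipschitz constant at most $\ep$. We use the same name for its image in $\T^d$ under $\theta\mapsto(e^{-i\theta_1},\dots,e^{-i\theta_d})$. A graph of dimension $0$ is a point.

\begin{theorem}\label{except}
{\rm(1)} Let $\ph\in\Schur_n$. Then $\Sigma(\ph)$ meets $\T^d\times\D^{n-d}$ in a set of the form $E\times\D^{n-d}$. If $d=1$ then $E$ is empty. If $d\ge2$ then, for every $\ep>0$, $E$ is covered by countably many $\ep$-Lipschitz graphs of dimension $d-2$.

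{\rm(2)} A subset of $\partial(\D^2)$ equals $\Sigma(\ph)$ for some $\ph\in\Schur_2$ if and only if it is an at most countable subset of $\T^2$. The function $\ph$ can be chosen to be inner.

{\rm(3)} Let $n\ge3$. The set $\Sigma(\ph)\cap\T^n$ can contain a dense union of tori of dimension $n-2$. There is also a $\ph\in\Schur_n$ for which it cannot be covered by countably many $C^1$ submanifolds of dimension $n-2$.
\end{theorem}

Recall that $\ph\in\SA_n$ means that $\|\ph(T)\|\le1$ for every commuting $n$-tuple $T$ of strict contractions. By Agler's theorem \cite{ag} this is equivalent to an identity
\begin{equation}\label{agler}
1-\ph(\la)\overline{\ph(\mu)}=\sum_j(1-\la_j\bar\mu_j)K_j(\la,\mu)
\end{equation}
with positive semidefinite kernels $K_j$. The following definition isolates the formula for directional derivatives that is deduced from \eqref{agler} in \cite[Section 7]{AMY}.

\begin{definition}
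A \emph{model} of $h\in\Hom_d$ is a Hilbert space $\M=\M_1\oplus\dots\oplus\M_d$ with an analytic map $x:\Ha^d\to\M$, homogeneous of degree $0$, such that
\[
h(z)=\sum_{j=1}^d z_j\ip{x_j(z)}{x_j(w)}\qquad(z,w\in\Ha^d).
\]
\end{definition}

\begin{theorem}\label{models}
{\rm(1)} Let $\tau$ be a $B$-point of $\ph\in\Schur_n$ with $d\le3$; this includes every $B$-point on the tridisk. Then the slope function $h$ has a model, and
\begin{equation}\label{Yform}
h(z)=\Big\langle\Big(\frac{Y_1}{z_1}+\dots+\frac{Y_d}{z_d}\Big)^{-1}u,\,u\Big\rangle
\end{equation}
for some positive operators $Y_j$ with sum $1$ on a Hilbert space and some vector $u$. There is a $\psi\in\SA_n$ such that $\ph(\la)-\psi(\la)=o(\|\de(\la)\|)$ and $\nabla\ph(\la)-\nabla\psi(\la)\to0$ as $\la\kt\tau$.

{\rm(2)} For each $n\ge4$ there is a rational inner function on $\D^n$ with a $B$-point at $\one$ whose slope function has no model and is not the slope function at $\one$ of any member of $\SA_n$.
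\end{theorem}

\section{Homogeneous functions and the Pick class}\label{pick}

We shall often use Nevanlinna's representation of a Pick function of one variable:
\begin{equation}\label{nev}
q(\xi)=a+b\xi+\int_\R\Big(\frac1{s-\xi}-\frac{s}{1+s^2}\Big)d\nu(s),\qquad a\in\R,\ b\ge0,\ \nu\ge0 .
\end{equation}
Here $b=\lim_{t\to\infty}q(it)/(it)$, and $\nu$ vanishes on any open interval to which $q$ extends continuously with real values.

Let $h\in\Hom_d$, and let $z\in\C^d$ be such that $z/c\in\Ha^d$ for some $c\in\C\setminus\{0\}$. These numbers $c$ form an open sector. On it $c\,h(z/c)$ is analytic and constant along rays, and hence constant. We use this value to extend $h$ analytically to $\bigcup_{c\ne0}c\Ha^d$, so that $h(cz)=ch(z)$ for all complex $c\neq0$. If $x\in\R_+^d$ then $\re(ch(x))\ge0$ for every $c\in\Ha$, and so $h(x)\ge0$.

The next result is an analog for functions of the homogenization theorem for stable polynomials in \cite{BBL}.

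\begin{proposition}\label{dehom}
Let $d=m+1\ge2$. The formula $g(\xi)=h(\xi,1)$ gives a bijection from $\Hom_d$ onto the set of Pick functions on $\Pi^m$ that extend continuously to $\R_+^m$ with nonnegative values.
\end{proposition}

\begin{proof}
Let $h\in\Hom_d$ and $\xi\in\Pi^m$. For all small $\ep>0$ the coordinates of $(\xi,1)$ lie in $e^{-i\ep}\Pi$, so $g(\xi)$ lies in the closure of that half-plane. Thus $\im g(\xi)\ge0$. The function $g$ is analytic and nonnegative on $\R_+^m$, and it determines $h$.

Conversely, let $g$ be as in the statement. We may assume that it is nonconstant. Fix $\ep>0$, let $Q=(0,\pi)^m$, and define
\[
G(w)=\log\big(\ep+g(e^{w_1},\dots,e^{w_m})\big),\qquad w\in\R^m+iQ .
\]
Then $0<\im G<\pi$, and $G$ has continuous real boundary values on $\R^m$. Extend $G$ to $\R^m-iQ$ by reflection. By the edge-of-the-wedge theorem \cite{rudeow}, $G$ extends to a ball about each real point, of a radius that depends only on $Q$. It therefore extends to a tube with connected base. By Bochner's theorem \cite[Theorem 2.5.10]{hor} it extends to the tube over the convex hull of $Q\cup(-Q)$. The same argument extends $1/(G-c)$ whenever $|\im c|>\pi$, so $|\im G|\le\pi$ on this tube.

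Suppose that $0<\theta<\pi$ and $\im w\in(\theta-\pi,\theta)^m$. The function $\zeta\mapsto\im G(w+(\zeta-i\theta)\one)$ is bounded and harmonic on the strip $0\le\im\zeta\le\pi$. Its values lie in $[-\pi,0]$ on the lower edge and in $[0,\pi]$ on the upper edge. It therefore lies between $\im\zeta-\pi$ and $\im\zeta$. At $\zeta=i\theta$ we obtain
\[
\theta-\pi\le\im G(w)\le\theta .
\]
For $z\in\Ha^d$ apply this with $w_j=\log z_j-\log z_d$ and $\theta=\pi/2-\arg z_d$. It shows that $h_\ep(z)=z_de^{G(w)}$ has nonnegative real part. So $h_\ep\in\Hom_d$, and $h_\ep(\xi,1)=g(\xi)+\ep$. By the identity theorem $h=h_\ep-\ep z_d$ does not depend on $\ep$. Letting $\ep\to0$ gives $h\in\Hom_d$.
\end{proof}

We need two tests for linearity.

\begin{lemma}\label{trace}
If $h\in\Hom_d$ and $\sum_j\partial_j^2h(\one)=0$, then $h$ is linear.
\end{lemma}

\begin{proof}
The Hessian $H$ of $h$ at $\one$ is real and symmetric, and $H\one=0$ by homogeneity. For $v\in(0,1)^d$, the function $h(z_1v+z_2(\one-v))$ belongs to $\Hom_2$. Hence $q(\xi)=h(\one-v+\xi v)$ is a Pick function whose measure in \eqref{nev} is carried by $(-\infty,0]$. Thus
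\[
\ip{Hv}{v}=q''(1)=2\int(s-1)^{-3}d\nu(s)\le0,
\]
with equality only if $q$ is affine. The vectors $v-\frac12\one$ fill a neighborhood of $0$, so $H\le0$. As $H$ has trace zero, $H=0$. Every $q$ is therefore affine, and $h(\one+v)=q(2)=h(\one)+\nabla h(\one)\cdot v$ for $v\in(0,1)^d$. So $h$ is affine and, being homogeneous, linear.
\end{proof}

For $h\in\Hom_d$ let $V(h)$ be the subspace of those $v\in\R^d$ for which $\partial_v\nabla h\equiv0$.

\begin{lemma}\label{spine}
{\rm(1)} If $v\in\R^d$ and $\nabla h(z+iv)=\nabla h(z)$ on a nonempty open set, then $v\in V(h)$.

{\rm(2)} If $h$ is not linear, then $\dim V(h)\le d-2$.
\end{lemma}

\begin{proof}
(1) The identity holds throughout $\Ha^d$. Since $\nabla h$ is homogeneous of degree $0$, it gives $\nabla h(z+itv)=\nabla h(z)$ for all $t>0$. Differentiate at $t=0$.

(2) The Hessian of $h$ at $z$ annihilates both $V(h)$ and $z$. If $\dim V(h)\ge d-1$, these span $\C^d$ for a dense set of $z$, and the Hessian vanishes identically.
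\end{proof}

\section{Differentiability at $B$-points}\label{diffsec}

We start from Julia's inequality for the polydisk \cite{wlo,jaf,ab}, and recall its short proof.

\begin{lemma}\label{julia}
If $\tau$ is a $B$-point for a nonconstant $\ph\in\Schur_n$, there is an $\omega\in\T$ such that
\[
\frac{|\omega-\ph(\la)|^2}{1-|\ph(\la)|^2}\le\alpha\max_{j\le d}\frac{|\tau_j-\la_j|^2}{1-|\la_j|^2}\qquad(\la\in\D^n).
\]
\end{lemma}

\begin{proof}
The Schwarz--Pick lemma on $\D^n$ gives
\[
\frac{|1-\overline{\ph(\mu)}\ph(\la)|^2}{1-|\ph(\la)|^2}\le
\max_{j\le n}\frac{1-|\ph(\mu)|^2}{1-|\mu_j|^2}\cdot\frac{|1-\bar\mu_j\la_j|^2}{1-|\la_j|^2}.
\]
Let $\mu\to\tau$ along a sequence that realizes \eqref{B} and on which $\ph$ tends to a limit $\omega$, necessarily unimodular. The first factor on the right has upper limit at most $\alpha$ if $j\le d$, and tends to $0$ if $j>d$.
\end{proof}

With this $\omega$, define $f:\Ha^d\times\D^{n-d}\to\Ha$ by
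\begin{equation}\label{cayley}
f(z,\la'')=\frac{1-\bar\omega\ph(\la)}{1+\bar\omega\ph(\la)},\qquad
z_j=\frac{1-\bar\tau_j\la_j}{1+\bar\tau_j\la_j}\quad(j\le d).
\end{equation}
For $t>0$ put
\[
f_t(z,w)=\frac{f(tz,w)}t,\qquad
\Phi_t(z,w)=\frac{1-\bar\omega\,\ph\big(\tau_1(1-tz_1),\dots,\tau_d(1-tz_d),w\big)}{t}.
\]
On any compact subset of $\Ha^d\times\D^{n-d}$, $\Phi_t$ is defined for all small $t$.

\begin{proposition}\label{blowup}
Under the hypotheses of Lemma {\rm\ref{julia}} there is an $h\in\Hom_d$ such that both $f_t(z,w)$ and $\Phi_t(z,w)$ tend to $h(z)$ as $t\to0+$, locally uniformly on $\Ha^d\times\D^{n-d}$. Moreover $h>0$ on $\R^d_+$ and $h(\one)=\alpha$.
\end{proposition}

\begin{proof}
The left side of Julia's inequality is $1/\re(1/f)$, which is at least $|f|$. Hence
\begin{equation}\label{normal}
|f_t(z,w)|\le\alpha\max_{j\le d}\frac{|z_j|^2}{\re z_j},
\end{equation}
and the $f_t$ form a normal family.

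Fix $x\in\R_+^d$ and $w\in\D^{n-d}$. The function $\zeta\mapsto1/f(x/\zeta,w)$ maps $\Ha$ into $\Ha$. By \eqref{nev}, its ratio to $\zeta$ has a finite nonnegative limit as $\zeta\to+\infty$. This ratio is $1/f_t(x,w)$ with $t=1/\zeta$, so the limit is nonzero by \eqref{normal}. Thus $f_t(x,w)$ converges to a positive number.

Since $\R_+^d\times\D^{n-d}$ is a set of uniqueness for analytic functions, $f_t$ converges locally uniformly to some $h(z,w)$. For $x\in\R_+^d$ the analytic function $h(x,\cdot)$ is real, hence constant. It follows that $h$ is independent of $w$. From $f_t(sz,w)=sf_{st}(z,w)$ we get $h\in\Hom_d$.

Now let $z^t_j=z_j/(2-tz_j)$. Since $1-\bar\omega\ph=2f/(1+f)$,
\[
\Phi_t(z,w)=\frac{2f_t(z^t,w)}{1+tf_t(z^t,w)}\longrightarrow 2h(z/2)=h(z)
\]
locally uniformly. In particular $(1-|\ph(r\tau)|)/(1-r)\to h(\one)$, so $h(\one)\ge\alpha$. The reverse inequality follows from \eqref{normal}.
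\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{slope}}]
If $\ph$ is constant, it is unimodular and we take $h=0$. Otherwise take $\omega$ and $h$ as above. Let $\la\to\tau$ with $t:=\|\de(\la)\|\le c(1-\|\la\|)$. Since $\re\de_j(\la)\ge1-\|\la\|$, the point $z=\de(\la)/t$ stays in the compact set $\{\|z\|=1,\ \min_j\re z_j\ge1/c\}$. At $(z,\la'')$ we have
\[
\ph(\la)=\omega(1-t\Phi_t),\qquad
\partial_j\ph(\la)=
\begin{cases}\omega\bar\tau_j\,\partial_j\Phi_t&(j\le d),\\ -\omega t\,\partial_j\Phi_t&(j>d).\end{cases}
\]
Locally uniform convergence of analytic functions carries over to their derivatives. Since $h$ and $\nabla h$ are homogeneous of degrees $1$ and $0$, this proves \eqref{exp0} and \eqref{exp1}. Restricting \eqref{exp0} to rays shows that it determines $\omega$ and $h$. The same argument applies when $\la''$ tends to any other point of $\D^{n-d}$, which proves the assertion about $\{\tau'\}\times\D^{n-d}$.

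Finally, given $(\omega,h)$, let
\begin{equation}\label{psi}
\psi(\la)=\omega\,\frac{1-h(z)}{1+h(z)},\qquad z\text{ as in \eqref{cayley}}.
\end{equation}
Then $\psi\in\Schur_n$. Since $z=\frac12\de(\la)+O(\|\de(\la)\|^2)$, the function $\psi$ satisfies \eqref{exp0}, and in particular $\tau$ is a $B$-point for $\psi$.
\end{proof}

\section{A Carath\'eodory theorem}\label{carasec}

\begin{proof}[Proof of Theorem {\rm\ref{cara}}]
We may assume that $\ph$ is nonconstant. If $h(z)=\sum a_jz_j$, then \eqref{exp0} and \eqref{exp1} give (1) and (3), with
\[
\nabla\ph(\tau)=\lim_{\la\kt\tau}\nabla\ph(\la)=\omega(\bar\tau_1a_1,\dots,\bar\tau_da_d,0,\dots,0).
\]
Clearly (3) implies (4). For $z\in\Ha^d$ the ray $(\tau_1(1-tz_1),\dots,\tau_d(1-tz_d),\tau'')$ approaches $\tau$ nontangentially as $t\to0+$. Along these rays, (1) and \eqref{exp0} show that $h$ is linear, while (4) and \eqref{exp1} show that $\nabla h$ is constant. So (1)--(4) are equivalent.

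The expression in (5) equals $-\omega\sum_{j\le d}\partial_j^2\Phi_{1-r}(\one,r\tau'')$, which tends to $-\omega\sum_j\partial_j^2h(\one)$. By Lemma \ref{trace}, (5) is equivalent to (2).
\end{proof}

\section{$B$-points that are not $C$-points}\label{excsec}

If $\nabla\ph$ is close to the same nonconstant homogeneous function about two nearby points, then that function is almost invariant under the translation from one point to the other. Lemma \ref{spine} restricts the direction of such a translation. This scheme is familiar from the study of singular sets of convex functions \cite{zaj} and of minimal surfaces \cite{white}. We apply it to the gradient so that the boundary values $\omega$, which may be uncountably many, cause no difficulty.

\begin{proof}[Proof of Theorem {\rm\ref{except}(1)}]
By Theorem \ref{slope}, $(\tau',\tau'')$ is a $B$-point for $\ph$ if and only if $\tau'$ is one for $\ph(\cdot,0)\in\Schur_d$, and the slope functions agree. By Theorem \ref{cara} we may therefore assume that $n=d$. Every member of $\Hom_1$ is linear, so we may also assume that $d\ge2$.

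Let $G(z)=\ph(e^{-z_1},\dots,e^{-z_d})$ on $\Ha^d$, and let $\Theta$ be the set of $\theta\in\R^d$ with $(e^{-i\theta_1},\dots,e^{-i\theta_d})\in\Sigma(\ph)$. For $\theta\in\Theta$ let $\omega_\theta$ and $h_\theta$ be the value and the slope function at this point, and put $k_\theta=-\omega_\theta\nabla h_\theta$. By \eqref{exp1},
\begin{equation}\label{gradlim}
\nabla G(i\theta+tz)\to k_\theta(z)\qquad\text{as }t\to0+,
\end{equation}
locally uniformly on $\Ha^d$. Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_X$ for its supremum over a set $X$. We use the compact subsets
\[
X_0=\{z:\|z-\one\|\le\tfrac12\},\qquad X=\{z+iv:z\in X_0,\ v\in\R^d,\ |v|\le1\}
\]
of $\Ha^d$.

For each $\sigma\in\Theta$ the function $h_\sigma$ is not linear. By Lemma \ref{spine}(2) we can choose a subspace $V_\sigma\supset V(h_\sigma)$ of dimension $d-2$. Let $\pi_\sigma$ be the orthogonal projection onto it, and let
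\[
W_\sigma=\{v\in\R^d:|v|=1,\ |v-\pi_\sigma v|\ge\ep|\pi_\sigma v|\}.
\]
This compact set is disjoint from $V_\sigma$. By Lemma \ref{spine}(1) and continuity, there is a $\rho_\sigma>0$ such that
\begin{equation}\label{gap}
\|k_\sigma(\cdot+iv)-k_\sigma\|_{X_0}>4\rho_\sigma\qquad(v\in W_\sigma).
\end{equation}

The space $C(X,\C^d)$ is separable. Hence there is a countable set $\Theta_0\subset\Theta$ such that the open balls with centers $k_\sigma$ and radii $\rho_\sigma$, $\sigma\in\Theta_0$, cover $\{k_\theta:\theta\in\Theta\}$. By \eqref{gradlim}, $\Theta$ is the union of the countably many sets
\[
A_{\sigma,N}=\{\theta\in\Theta:\ \|\nabla G(i\theta+t\,\cdot)-k_\sigma\|_X<2\rho_\sigma\text{ for }0<t\le1/N\},
\]
where $\sigma\in\Theta_0$ and $N\ge1$. Cut each $A_{\sigma,N}$ into countably many pieces of diameter at most $1/N$.

Let $\theta\ne\theta'$ lie in the same piece, and write $\theta'-\theta=tv$ with $t>0$ and $|v|=1$. For $z\in X_0$ we have $i\theta'+tz=i\theta+t(z+iv)$. The value of $\nabla G$ at this point is within $2\rho_\sigma$ of both $k_\sigma(z)$ and $k_\sigma(z+iv)$. By \eqref{gap}, $v\notin W_\sigma$. In other words,
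\[
|(1-\pi_\sigma)(\theta'-\theta)|<\ep\,|\pi_\sigma(\theta'-\theta)|.
\]
If $d=2$ this is impossible, so the piece has at most one point. In general it says that the piece is the graph of an $\ep$-Lipschitz map on a subset of $V_\sigma$. By Kirszbraun's theorem the map extends to all of $V_\sigma$ with the same constant.
\end{proof}

\section{Two examples}\label{examples}

Here it is convenient to work with a nonconstant Pick function $f$ on $\Pi^n$. We identify each factor $\Pi$ with $\D$ by a M\"obius map and put $\ph=(i-f)/(i+f)$. The torus becomes $(\R\cup\{\infty\})^n$. Since M\"obius maps are conformal across the boundary, they preserve $B$-points and $C$-points.

Given a point $p$ of the torus, move it to $0$ by a translation in each finite coordinate and by $z_j\mapsto-1/z_j$ in each infinite one. For $y\in\R_+^n$ define
\[
L_f(y)=\lim_{t\to0+}t^{-1}\im f(ity),\qquad R_f(y)=\lim_{t\to0+}t\im f(ity).
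\]
By \eqref{nev}, applied to $\xi\mapsto f(\xi y)$, the first limit is increasing and possibly infinite, and the second is decreasing. Hence \emph{both $L_f$ and $R_f$ are additive over convergent series of Pick functions}. We have the following tests.
\begin{enumerate}
\item[(a)] If $L_f(\one)<\infty$, then $p$ is a $B$-point, because $1-|\ph|^2\le4\im f$.
\item[(b)] If $p$ is a $B$-point at which $f$ has a finite value, then $L_f$ is finite, and $p$ is a $C$-point if and only if $L_f$ is linear.
\item[(c)] If $p$ is a $B$-point at which $f$ has the value $\infty$, then $R_f>0$ (so $L_f=\infty$), and $p$ is a $C$-point if and only if $1/R_f$ is linear.
\end{enumerate}
Indeed, \eqref{exp0} shows that $f(ity)-f(p)$ in case (b), and $-1/f(ity)$ in case (c), equals $it\,k(y)+o(t)$. Here $k$ is the slope function, up to positive rescalings of the variables and the value, and $k>0$ on $\R_+^n$ by Proposition \ref{blowup}.

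\begin{proof}[Proof of Theorem {\rm\ref{except}(2)}]
Necessity follows from part (1). For the empty set take $\ph(\la)=\la_1$. Let $E\subset\T^2$ be nonempty and at most countable. Choose the M\"obius maps so that $E$ becomes a set of distinct points $p^k=(a_k,b_k)$ of $\R^2$. Multiplying the second coordinate by a positive number outside a countable set, we can make the sums $a_k+b_k$ distinct. Define Pick functions
\[
f_k(z)=\Big(\frac1{z_1-a_k}+\frac1{z_2-b_k}\Big)^{-1}=\frac{(z_1-a_k)(z_2-b_k)}{z_1+z_2-a_k-b_k}.
\]
Each is a half-plane version of the example in \cite[Section 6]{AMY}. What matters is that their polar lines are parallel. At a point $p$ of the torus there are four possibilities.
\begin{enumerate}
\item[(i)] If $p=p^k$, then $L_{f_k}(y)=y_1y_2/(y_1+y_2)$ and $R_{f_k}=0$.
\item[(ii)] If $p\ne p^k$ is finite and $p_1+p_2=a_k+b_k$, then $L_{f_k}=\infty$ and $R_{f_k}(y)=(p_1-a_k)^2/(y_1+y_2)$.
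\item[(iii)] If $p=(\infty,\infty)$, then $L_{f_k}=\infty$ and $R_{f_k}(y)=1/(y_1+y_2)$.
\item[(iv)] At every other $p$, the function $f_k$ is analytic and real, so $L_{f_k}$ is linear and $R_{f_k}=0$.
\end{enumerate}
For $j\ne k$, case (iv) applies to $f_k$ at $p^j$. Take an increasing exhaustion of $\Pi^2$ by compact sets $X_k$. Choose $c_k>0$ so small that $c_k|f_k|\le2^{-k}$ on $X_k$, and that $c_k|\nabla f_k|\le2^{-k}$ both at $p^1,\dots,p^{k-1}$ and on $[-k,k]^2$ outside a set of area $2^{-k}$. Then $f=\sum c_kf_k$ is a nonconstant Pick function.

At $p^j$, the function $L_f$ is $c_jy_1y_2/(y_1+y_2)$ plus a convergent series of linear functions. So $p^j$ is a $B$-point and not a $C$-point.

Let $p\notin E$ be a $B$-point. If the value there is finite, then $L_f$ is finite, so case (iv) holds for every $k$ and $L_f$ is linear. If the value is $\infty$, then $R_f$ is a positive multiple of $1/(y_1+y_2)$, so $1/R_f$ is linear. In both cases $p$ is a $C$-point. By part (1) there are no exceptional points off the torus, so $\Sigma(\ph)=E$.

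By the Borel--Cantelli lemma, $L_f(\one)$ is finite at almost every $p\in\R^2$. So almost every point of the torus is a $B$-point, and $\ph$ is inner.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{except}(3)}]
Take $E$ dense in part (2), and regard $\ph$ as a function of $n$ variables. Then $\Sigma(\ph)\supset E\times\T^{n-2}$, which is the first assertion.

For the second, let $K$ be the middle-thirds Cantor set. Let $\nu_0$ have mass $81^{-j}$ at $s_j=3^{-j}+9^{-j}$ for $j\ge1$, and put
\[
q(t)=\int\frac{d\nu_0(s)}{(s-t)^2}=\sum_{j\ge1}\frac{81^{-j}}{(s_j-t)^2}.
\]
Suppose that $t\in\R$ lies in none of the gaps $(3^{-j},2\cdot3^{-j})$. Then each term is at most $1$, and $|s_j-t|\ge3^{-j-1}$ for all but at most one $j$. Hence $q(t)\le1+9/8<3$. Also $q(0)\le1/8$, whereas $q(3^{-j})\ge1$.

List the closed intervals at all stages of the construction of $K$ as $[t_k,t_k+\ell_k]$, $k\ge1$. Let $\nu_k$ be the image of $\nu_0$ under $s\mapsto t_k+\ell_ks$, and let $\nu=\sum2^{-k}\ell_k^2\nu_k$. This is a finite measure with $\nu(K)=0$, and
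\[
m(t):=\int\frac{d\nu(s)}{(s-t)^2}=\sum_k2^{-k}q\Big(\frac{t-t_k}{\ell_k}\Big)\le3\qquad(t\in K).
\]
All terms are nonnegative and lower semicontinuous, so
\[
\liminf_{j\to\infty}m(t_k+\ell_k3^{-j})\ge m(t_k)+\tfrac78\,2^{-k}.
\]
Thus $m|_K$ is discontinuous at each of the points $t_k$, which are dense in $K$.

Let $A(\xi)=\int(s-\xi)^{-1}d\nu(s)$ for $\xi\in\Pi\cup K$. Then
\[
\frac{A(\xi)-A(t)}{\xi-t}=\int\frac{d\nu(s)}{(s-\xi)(s-t)}\longrightarrow m(t)
\]
as $\xi\to t\in K$, either vertically or within $K$. This is because in either case the functions $(s-\xi)^{-1}$ are bounded in $L^2(\nu)$ and converge almost everywhere, and hence weakly. Consider the Pick function and the closed subset of $\R^n$ given by
\[
f(z)=\Big(\frac1{z_1+A(z_3)}+\frac1{z_2}\Big)^{-1},\qquad
\Gamma=\{(-A(t),0,t):t\in K\}\times\R^{n-3}.
\]
At a point of $\Gamma$ we have $L_f(y)=\big((y_1+m(t)y_3)^{-1}+y_2^{-1}\big)^{-1}$, which is finite and not linear. So $\Gamma\subset\Sigma(\ph)$.

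Suppose that countably many $C^1$ submanifolds of dimension $n-2$ cover $\Gamma$. Each is $\sigma$-compact, so by Baire's theorem one of them contains a nonempty relatively open part of $\Gamma$. Since $K$ is perfect, its tangent space along that part is spanned by $(-m(t),0,1,0,\dots,0)$ and the last $n-3$ coordinate vectors. Hence $m|_K$ is continuous on a nonempty relatively open subset of $K$, a contradiction.
\end{proof}

\section{Realizations on the bidisk}\label{realsec}

If $\M=\M_1\oplus\M_2$, with orthogonal projections $P_1$ and $P_2$, we write $\la_P=\la_1P_1+\la_2P_2$.

Let $F=\sum F_{ab}\la_1^a\la_2^b$ be analytic on $\D^2$ with $\re F\ge0$. Then $\re F$ is the Poisson integral of a positive measure $\mu$ on $\T^2$, the weak-$*$ limit of the densities $\re F(r\zeta)$ as $r\to1-$ \cite{rud}. Thus
\begin{equation}\label{moments}
\int\bar\zeta_1^a\bar\zeta_2^b\,d\mu=\tfrac12F_{ab}\quad(a,b\ge0,\ a+b\ge1),\qquad
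\int\zeta_1^a\bar\zeta_2^b\,d\mu=0\quad(a,b\ge1).
\end{equation}
Moreover $\mu$ vanishes on any open subset of $\T^2$ to which $\re F$ extends continuously by $0$.

The representation \eqref{herg} below is due to Agler \cite{ag}. What we add is the last assertion. Bickel, Pascoe and Tully-Doyle \cite{BPT} proved an invertibility result of this kind for inner functions that are rational in one variable. Our proof applies the Berger--Coburn--Lebow description of commuting isometries \cite{BCL} inside $L^2(\mu)$. Related orthogonal decompositions appear in \cite{BSV,GW}.

\begin{theorem}\label{realiz}
There are a Hilbert space $\M=\M_1\oplus\M_2$, a unitary operator $U$ on $\M$ and a vector $e\in\M$ such that
\begin{equation}\label{herg}
F(\la)=i\im F(0)+\ip{(U+\la_P)(U-\la_P)^{-1}e}{e}\qquad(\la\in\D^2),
\end{equation}
and such that $U-\la_P$ is invertible for every $\la\in\T^2\setminus\operatorname{supp}\mu$.
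\end{theorem}

\begin{proof}
Let $\mathcal E$ be the closed span in $L^2(\mu)$ of the monomials $\zeta_1^a\bar\zeta_2^b$ with $a,b\ge0$. Multiplication by $\zeta_1$ and multiplication by $\bar\zeta_2$ are isometries of $\mathcal E$. Put $w=\zeta_1\bar\zeta_2$ and
\[
\M=\mathcal E\ominus w\mathcal E,\qquad
\mathcal A=\mathcal E\ominus\zeta_1\mathcal E,\qquad
\mathcal B=\mathcal E\ominus\bar\zeta_2\mathcal E .
\]
By \eqref{moments}, the constant function $e=1$ lies in $\M$. The chains $\mathcal E\supset\bar\zeta_2\mathcal E\supset w\mathcal E$ and $\mathcal E\supset\zeta_1\mathcal E\supset w\mathcal E$ give
\[
\M=\mathcal B\oplus\bar\zeta_2\mathcal A=\zeta_1\mathcal B\oplus\mathcal A .
\]
Let $\M_1=\mathcal B$ and $\M_2=\bar\zeta_2\mathcal A$. Then $Um=\zeta_1P_1m+\zeta_2P_2m$ defines a unitary operator on $\M$, and
\begin{equation}\label{shift}
\zeta_1m=UP_1m+w\,UP_2m\qquad(m\in\M).
\end{equation}

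The spaces $w^k\M$, $k\in\mathbb Z$, are mutually orthogonal. Identify their closed span $\mathcal L$ with $L^2(\T;\M)$, so that $w$ becomes the variable $s\in\T$. By \eqref{shift}, $\zeta_1$ acts on $\mathcal L$ as multiplication by the unitary-valued function
\[
Z(s)=U(P_1+sP_2),
\]
and so $\zeta_2$ acts as $\bar sZ(s)$. In particular both map $\mathcal L$ onto itself. By uniform approximation with trigonometric polynomials, each $\chi\in C(\T^2)$ acts on $\mathcal L$ as multiplication by the norm-continuous function $s\mapsto\chi(Z(s),\bar sZ(s))$.

For $a+b=N\ge1$ we have $\bar\zeta_1^a\bar\zeta_2^b=w^b\bar\zeta_1^N$, and so
\[
\tfrac12F_{ab}=\int_\T s^b\big\langle\big((P_1+\bar sP_2)U^*\big)^Ne,e\big\rangle\,\frac{|ds|}{2\pi}.
\]
The right side is the coefficient of $\la_1^a\la_2^b$ in $\ip{(\la_PU^*)^Ne}{e}$. Since $\|e\|^2=\re F(0)$, we obtain
\[
F(\la)=i\im F(0)+\|e\|^2+2\sum_{N\ge1}\ip{(\la_PU^*)^Ne}{e},
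\]
which is \eqref{herg}.

Now let $\la\in\T^2\setminus\operatorname{supp}\mu$. Choose $\chi\in C(\T^2)$ that vanishes on $\operatorname{supp}\mu$ and has $\chi(\la)=1$. Then $\chi(Z(s),\bar sZ(s))=0$ for almost every $s$, and by continuity for \emph{every} $s$. Take $s=\la_1\bar\la_2$. As $\chi(\la_1,\bar s\la_1)=1$, the spectral mapping theorem shows that $\la_1$ is not in the spectrum of $Z(s)$. But $Z(s)-\la_1=\la_1(U-\la_P)\la_P^*$, so $U-\la_P$ is invertible.
\end{proof}

\begin{proposition}\label{stieltjes}
Let $\ep>0$, and let $g$ be a Pick function on $\Pi^2$ that extends continuously to $(-\ep,\infty)^2$ with real values. There are a bounded operator $T\ge0$ on a Hilbert space $\M_1\oplus\M_2$ and a vector $u$ such that
\[
g(\xi)=g(0,0)+\ip{(\xi_P^{-1}+T)^{-1}u}{u}\qquad(\xi\in\Pi^2).
\]
\end{proposition}

\begin{proof}
Put $\la_j=(\xi_j-i)/(\xi_j+i)$ and apply Theorem \ref{realiz} to $F(\la)=-ig(\xi)$. Then $U-\la_P$ is invertible whenever $\xi\in(-\ep,\infty)^2$. Taking $\xi=0$ shows that $U+1$ is invertible. So $U=(1-iT)^{-1}(1+iT)$ for a bounded self-adjoint operator $T$, and direct calculation gives
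\begin{align*}
U-\la_P&=2i(1-iT)^{-1}(1+T\xi_P)(\xi_P+i)^{-1},\\
U+\la_P&=2(1-iT)^{-1}(\xi_P-T)(\xi_P+i)^{-1}.
\end{align*}
With $\xi=(x,x)$, the first identity shows that $1+xT$ is invertible for all $x>0$. Hence $T\ge0$. Using $\xi_P-T=(1+T^2)\xi_P-T(1+T\xi_P)$, we find
\[
i(U+\la_P)(U-\la_P)^{-1}=-T+(1+iT)\,\xi_P(1+T\xi_P)^{-1}(1-iT).
\]
Let $u=(1-iT)e$. By \eqref{herg}, $g(\xi)-\ip{\xi_P(1+T\xi_P)^{-1}u}{u}$ is constant, and letting $\xi\to0$ shows that the constant is $g(0,0)$.
\end{proof}

\section{Slope functions and models}\label{modsec}

The next lemma is a variant of results of Kalyuzhny\u\i-Verbovetzki\u\i\ \cite{KV}. Formula \eqref{Yform} is the one obtained for $\SA_d$ in \cite{AELY}.

\begin{lemma}\label{equiv}
The following are equivalent for $h\in\Hom_d$.
\begin{enumerate}
\item[\rm(1)] Formula \eqref{Yform} holds with positive operators $Y_j$ whose sum is $1$;
\item[\rm(2)] it holds with bounded positive operators $Y_j$ whose sum is invertible;
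\item[\rm(3)] $h$ has a model;
\item[\rm(4)] there are positive semidefinite kernels $K_j$ on $\Ha^d$ such that $h(z)=\sum_jz_jK_j(z,w)$ for all $z,w$.
\end{enumerate}
These properties are preserved under pointwise limits.
\end{lemma}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial.

Assume (2). The operator $\sum Y_j/z_j$ has strictly positive real part; let $R(z)$ be its inverse. Put $x_j(z)=z_j^{-1}Y_j^{1/2}R(z)u$. This is analytic and homogeneous of degree $0$, and
\[
\sum_jz_j\ip{x_j(z)}{x_j(w)}=\Big\langle R(z)u,\sum_jw_j^{-1}Y_jR(w)u\Big\rangle=\ip{R(z)u}{u}.
\]
So (3) holds.

Assume (4), and factor $K_j(z,w)=\ip{x_j(z)}{x_j(w)}$ in Hilbert spaces $\M_j$. Put $x(z)=\bigoplus x_j(z)$ and $y(z)=\bigoplus z_jx_j(z)$, so that $h(z)=\ip{y(z)}{x(w)}$. Let $\mathcal N$ be the orthogonal complement of all the differences $x(w)-x(w')$. Then $y(z)\in\mathcal N$, and $u=P_{\mathcal N}x(w)$ does not depend on $w$. Let $Y_j$ be the compression to $\mathcal N$ of the projection onto $\M_j$. Then $\sum Y_j=1$, $(\sum Y_j/z_j)y(z)=P_{\mathcal N}x(z)=u$, and $h(z)=\ip{y(z)}{u}$. So (1) holds.

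In (4) we have $K_j(z,z)\le\re h(z)/\re z_j$. By the Cauchy--Schwarz inequality, the kernels belonging to a pointwise convergent sequence of functions are pointwise bounded. By Tychonoff's theorem they have a pointwise convergent subnet, so the limit function satisfies (4).
\end{proof}

\begin{lemma}\label{toSA}
If $h\in\Hom_d$ has a model, the function $\psi$ in \eqref{psi} belongs to $\SA_n$.
\end{lemma}

\begin{proof}
Lemma \ref{equiv}(4) gives $h(z)+\overline{h(w)}=\sum(z_j+\bar w_j)K_j(z,w)$. If $z,w$ correspond to $\la,\mu$ under \eqref{cayley}, then
\[
1-\psi(\la)\overline{\psi(\mu)}=\frac{2\big(h(z)+\overline{h(w)}\big)}{(1+h(z))(1+\overline{h(w)})},\qquad
z_j+\bar w_j=\frac{2(1-\la_j\bar\mu_j)}{(1+\bar\tau_j\la_j)(1+\tau_j\bar\mu_j)}.
\]
These identities combine to give \eqref{agler} for $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{models}}]
(1) Let $h\in\Hom_3$ and $g(\xi)=h(\xi_1,\xi_2,1)$. By Proposition \ref{dehom}, we may apply Proposition \ref{stieltjes} to $g(\xi_1+\ep,\xi_2+\ep)$. By homogeneity this gives
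\[
h(z_1+\ep z_3,z_2+\ep z_3,z_3)=g(\ep,\ep)\,z_3+
\Big\langle\Big(\frac{P_1}{z_1}+\frac{P_2}{z_2}+\frac{T}{z_3}\Big)^{-1}u,u\Big\rangle ,
\]
first on the open subset of $\Ha^3$ where $z_1/z_3,z_2/z_3\in\Pi$, and then on all of $\Ha^3$ by analytic continuation. The last term satisfies Lemma \ref{equiv}(2). As $g(\ep,\ep)\ge0$, we may add this constant to the kernel $K_3$, so the left side satisfies Lemma \ref{equiv}(4). Letting $\ep\to0$, we conclude that $h$ has a model and satisfies \eqref{Yform}.

If $d<3$, regard $h$ as a member of $\Hom_3$, and then set the added variables equal to $z_1$ in \eqref{Yform}. In all cases the function $\psi$ in \eqref{psi} lies in $\SA_n$, by Lemma \ref{toSA}. It has the same value and slope function at $\tau$ as $\ph$, so \eqref{exp0} and \eqref{exp1} give the last assertion.

(2) Consider analytic maps from a product of disks or half-planes into a closed disk or half-plane. Call such a map an \emph{Agler map} if M\"obius changes of the variables and of the value turn it into a Schur--Agler function. The definition by commuting contractions shows that the choice of M\"obius maps is immaterial. It also shows that the property is preserved by locally uniform limits and by fixing some of the variables.

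We have $\SA_3\ne\Schur_3$ \cite{var}. Every function in $\Schur_3$ is a locally uniform limit of rational inner functions that are analytic on the closed tridisk \cite[Theorems 5.2.5 and 5.5.1]{rud}. So one such inner function $\beta$ is not in $\SA_3$, and we may assume that $\beta(\one)=1$. Define
\[
F(\xi)=i\,\frac{1-\beta(\la)}{1+\beta(\la)},\qquad\la_j=\frac{i-\xi_j}{i+\xi_j}.
\]
This is a rational Pick function. It is analytic near $0$, real at real points, and $F(0)=0$. For small $\ep>0$ the Pick function
\[
g(\xi)=1+F\Big(\frac{-\ep}{1+\xi_1},\frac{-\ep}{1+\xi_2},\frac{-\ep}{1+\xi_3}\Big)
\]
is therefore analytic and positive on $\R_+^3$. It is M\"obius equivalent to $\beta$, so it is not an Agler map.

By Proposition \ref{dehom}, $h(z)=z_4\,g(z_1/z_4,z_2/z_4,z_3/z_4)$ belongs to $\Hom_4$. Regard it as a member of $\Hom_n$. It is rational, and it is imaginary almost everywhere on $(i\R)^n$. So \eqref{psi}, with $\tau=\one$ and $\omega=1$, defines a rational inner function with slope function $h$.

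Suppose that some member of $\SA_n$ had slope function $h$ at $\one$. The associated functions $f_t$ would be Agler maps, and by Proposition \ref{blowup} so would $h$. Then
\[
g(\xi)=\lim_{s\to0+}i\,h(-i\xi_1,-i\xi_2,-i\xi_3,s-i)
\]
would be an Agler map, which is false. By Lemma \ref{toSA} it follows also that $h$ has no model.
\end{proof}

\section{Concluding remarks}\label{conclud}

Abate \cite{ab} proved that at a $B$-point the partial derivatives of $\ph$ converge along certain curves tangent to the disk through $\tau$. Formula \eqref{exp1} identifies these limits as $\omega\bar\tau_j\partial_jh(\one)$ for $j\le d$, and it describes the gradient on the rest of each Kor\'anyi region.

These regions cannot be replaced by products of one-variable nontangential regions, even at a $C$-point. Indeed,
\[
F(\la)=1-\la_1+\tfrac12(1-\la_1)^2\sqrt{(1-\la_2)/2}
\]
has positive real part on $\D^2$, and $(1,1)$ is a $C$-point for $\ph=(1-F)/(1+F)$. Yet $\partial_2\ph(1-t,1-t^6)$ is unbounded as $t\to0+$.

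The functions in $\Hom_d$ that have models form the scalar \emph{Bessmertny\u\i\ class} of \cite{KV}. It is shown there to be all of $\Hom_d$ for $d\le2$, and the case $d\ge3$ is left open. Theorem \ref{models} shows that equality holds if and only if $d\le3$. For rational functions there are closely related results on determinantal representations and sums of squares, including an obstruction from the V\'amos polynomial, in \cite{KPV}. The preprint \cite{bes} asserts that every rational member of $\Hom_d$ lies in the Bessmertny\u\i\ class, for all $d$. Theorem \ref{models}(2) contradicts that assertion for $d\ge4$.

Finally, Theorem \ref{except} characterizes the exceptional sets only for $n=2$. For $n\ge3$ it gives their sharp dimension and shows that Lipschitz graphs cannot be replaced by $C^1$ manifolds. We have not determined exactly which subsets of such graphs occur.

\end{document}
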